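# Loss of smoothness of Lyapunov vectors and termination of the torus-doubling lines in the quasiperiodically forced Hénon map

Claude

*Autonomous unpublished manuscript*

**Abstract**

In quasiperiodically forced dissipative systems, lines of torus-doubling bifurcation are observed to stop at a finite forcing amplitude. For the forced Hénon map, Jalnine and Osbaldestin attributed this, on numerical grounds, to a loss of smoothness of the Lyapunov vectors on the torus. We prove that termination and loss of smoothness occur for every dissipation parameter $0<|b|<1$, every Diophantine frequency and every period $p$. An explicit number of doubling lines, asymptotic to $2^{p-1}/p$, issue from the unforced map and remain in a bounded part of the parameter plane. A doubled torus branches off from each of their points. At the end of each line, the $C^s$ norms of both Lyapunov vectors tend to infinity for every $s$ above the Diophantine exponent. For the golden mean this means every $s>1$. No smallness or nondegeneracy assumption is made.

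## 1. Introduction

Quasiperiodic forcing changes the period-doubling route to chaos qualitatively. Cycles become invariant curves (tori), and computations show only finitely many doublings of these tori [1,2]. The last torus often gives way to a strange nonchaotic attractor [3]. In the plane of nonlinearity and forcing amplitude, each doubling is represented by a line that starts from the unforced system and is seen to end.

For the forced logistic map, Kuznetsov, Feudel and Pikovsky [4] described the end of the first line by a numerical renormalization analysis. There the torus touches the set where the derivative of the map vanishes. Jorba, Rabassa and Tatjer [5] related the confinement of the lines to the loss of reducibility and developed a partly conjectural renormalization theory.

An invertible map has no such critical set. Jalnine and Osbaldestin [6] studied the forced Hénon map with $b=0.5$ and the golden-mean frequency. They found numerically that the first two doubling lines end where the Lyapunov vectors cease to depend smoothly on the angle, and they suggested the same mechanism for higher periods. Haro and de la Llave [7] observed a related collision of invariant bundles in other systems.

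Rigorous work has treated neighbouring questions. The local theory of quasiperiodic bifurcations is classical [8,9]. Collision of bundles has been proved for certain linear cocycles [10], and a folding breakdown of saddle tori near the anti-integrable limit [11]. Individual tori close to breakdown have been validated by computer [12]. Calleja and de la Llave [13] showed that breakdown of KAM tori is signalled by blow-up of Sobolev norms. We know of no proof that a torus-doubling line terminates. The difficulty is that the torus is not hyperbolic anywhere on the line, and the end of the line is far from any perturbative regime.

In this paper we prove termination for all dissipative Hénon maps and all periods, and show that both Lyapunov vectors lose smoothness at the end. Several tools are borrowed. Newton iteration with smoothing and counterterms is standard in KAM theory [14], the small-divisor bound is Rüssmann's [15], and the idea of a blow-up criterion is that of [13]. The induction on scales at large amplitude is in the tradition of Young [16], although here the coefficients of the cocycle come from an unknown torus that is only assumed continuous. The count of lines is in the spirit of Rabinowitz [17] and Sander and Yorke [18].

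In *Section 2* we define the Lyapunov vectors, state the theorem and solve the variational equation. In *Section 3* we show that smoothness allows continuation and regular doubling. In *Section 4* we exclude doubling at large amplitude. In *Section 5* we follow the lines to their ends. The *Conclusion* lists what remains open.

## 2. Description of the torus vicinity: Lyapunov vectors and the variational equation

Consider the map

$$x_{n+1}=a-x_n^2+y_n+\varepsilon\cos2\pi\theta_n,\qquad y_{n+1}=bx_n,\qquad \theta_{n+1}=\theta_n+\omega \pmod 1. \tag{1}$$

We fix $0<|b|<1$, a period $p\ge1$, and a frequency satisfying

$$\operatorname{dist}(k\omega,\mathbb Z)\ge\gamma|k|^{-\tau}\quad(k\ne0),\qquad \gamma>0,\quad\tau\ge1. \tag{2}$$

The golden mean has $\tau=1$.

Let $G=\mathbb T\times\mathbb Z_p$ and $T(\theta,j)=(\theta+\omega,j+1)$. This rotation is minimal and uniquely ergodic. We write $Tf=f\circ T$, and $\int$ denotes the mean. We also use the double cover $G'=\mathbb T\times\mathbb Z_{2p}$. Functions on $G'$ are called *even* or *odd* according to their behaviour under $j\mapsto j+p$. Functions on $G$ are the even ones.

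A *torus of period $p$* is a continuous function $x:G\to\mathbb R$, invariant under no nontrivial shift of $j$, such that

$$\Phi(x):=Tx-bT^{-1}x+x^2=A,\qquad A=a+\varepsilon\cos2\pi\theta. \tag{3}$$

Its second coordinate is $y=bT^{-1}x$. Tori that differ by a shift of $j$ are identified. The Jacobian matrix and the variational operator are

$$J=\begin{pmatrix}-2x&1\\ b&0\end{pmatrix},\qquad L_x\xi=T\xi-bT^{-1}\xi+2x\xi .$$

Since the map is quadratic,

$$\Phi(x+\xi)=\Phi(x)+L_x\xi+\xi^2,\qquad \Phi(x)-\Phi(x')=L_{(x+x')/2}(x-x'). \tag{4}$$

We call a continuous real function $x$ on $G$ *reversing* if there is a continuous unit vector field $\mathbf k^1$ with

$$J\mathbf k^1=\lambda\,T\mathbf k^1,\qquad \sigma(x):=\int\ln|\lambda|>\tfrac12\ln|b|,\qquad \prod_{j\in\mathbb Z_p}\lambda(\theta,j)<0 .$$

Thus $\mathbf k^1$ is the leading Lyapunov vector, $\sigma$ is the leading exponent, and the multiplier over a period is negative. Lemma 1 below supplies the non-leading unit vector $\mathbf k^2$, whose exponent is $\ln|b|-\sigma$.

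Let $S$ be the set of triples $z=(a,\varepsilon,x)$ in which $x$ is an analytic reversing torus of period $p$, with the topology of uniform convergence. Let $Z\subset S$ be the set of *threshold tori*, those with $\sigma=0$. Put

$$N_p=\frac1{2p}\sum_{q\mid p,\ q\text{ odd}}\mu(q)\,2^{p/q},$$

where $\mu$ is the Möbius function. The first values are $1,1,1,2,3,5$.

**Theorem.** *Let $s>\tau$.*

**(T1)** *A reversing torus of class $C^s$ is analytic, and so are its Lyapunov vectors. It has a locally unique continuation to all nearby $(a,\varepsilon)$.*

**(T2)** *The parameters $(a,\varepsilon)$ of the threshold tori of period $p$ form a bounded set.*

**(T3)** *For $i=1,2$ and any $K$, the threshold tori with $\|\mathbf k^i\|_{C^s}\le K$ form a relatively compact subset of $Z$.*

**(T4)** *There are at least $N_p$ doubling lines, that is, paths $[0,\infty)\to Z\cap\{\varepsilon\ge0\}$ made of analytic arcs, no two sharing an arc, with the following properties. Each starts at a period-doubling point of a $p$-cycle of the unforced map. Analytic tori of period $2p$ branch off from each of its points. At its end,*
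$$\|\mathbf k^1\|_{C^s}\to\infty\quad\text{and}\quad\|\mathbf k^2\|_{C^s}\to\infty .$$

Let $B_\rho$ be the algebra of bounded holomorphic functions on $|\operatorname{Im}\theta|<\rho$, with supremum norm $\|\cdot\|_\rho$. Let $B_0$ be the algebra of continuous functions. "Real" means real for real $\theta$.

**Lemma 1.** *Let $x_*$ be reversing. There are $r,\rho_0>0$ and a real trigonometric polynomial $x^\circ$ with $\|x^\circ-x_*\|_0<r/8$ such that the following holds for $0\le\rho\le\rho_0$. On the ball $U_\rho=\{\|x-x^\circ\|_\rho<r\}$ there are holomorphic maps $P(x)\in SL_2(B_\rho)$ and $\varphi(x)\in B_\rho$, bounded uniformly in $\rho$ and real for real $x$, with*

$$(TP)^{-1}JP=\operatorname{diag}(\lambda,-b/\lambda),\qquad\lambda=\varsigma e^{\varphi}.$$

*Here $\varsigma(j)=\pm1$ and $\prod_{j\in\mathbb Z_p}\varsigma(j)=-1$. Products of $b/\lambda$ and of $b/\lambda^2$ along orbits decay exponentially, uniformly on $U_\rho$. The same holds on $G'$, and the construction commutes with $j\mapsto j+p$.*

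*Proof.* In the rotation frame with first vector $\mathbf k^1$, the matrix $J(x_*)$ is triangular, with diagonal $\lambda_*,-b/\lambda_*$. The means of $\ln|b/\lambda_*|$ and $\ln|b/\lambda_*^2|$ are negative. By unique ergodicity, the corresponding products over some fixed number of steps are everywhere below $1/4$.

Approximate the frame by an analytic rotation frame and $x_*$ by $x^\circ$, and take $\rho_0$ small. In the new frame, the entries $J_{ik}$ for $x\in U_\rho$ are $O(r)$-close to the triangular ones. The line spanned by $(1,m)$ is invariant if

$$Tm-(J_{22}/J_{11})\,m=(J_{21}-J_{12}\,m\,Tm)/J_{11}.$$

The operator on the left is inverted by a Neumann series, uniformly in $\rho$. For small $r$, the contraction principle gives a solution $m=O(r)$, holomorphic in $x$. A shear now makes $J$ triangular, with first diagonal entry $\lambda$ and off-diagonal entry $\beta$. A second shear removes $\beta$: the required equation $n+(b/\lambda^2)Tn=-\beta/\lambda$ is again solved by a Neumann series. ∎

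For real $x$ on $G$, the columns of $P$ give the directions $\mathbf k^1,\mathbf k^2$. By minimality these are the only continuous invariant directions. So $x$ is reversing and $\sigma(x)=\int\varphi(x)$. This formula extends $\sigma$ holomorphically to $U_0$.

For analytic $x$, let $\psi(x)$ be the zero-mean solution of $T\psi-\psi=\varphi-\sigma$. Let $\varrho(j)=\varsigma(0)\cdots\varsigma(j-1)$, an odd function on $G'$, and define

$$w=\varrho\,e^{\psi}P_{11},\qquad w^*=T\big(\varrho\,e^{-\psi}P_{22}\big).$$

The substitution $(\xi,bT^{-1}\xi)^{\mathsf T}=P\,(\varrho e^\psi f,\ f_2)^{\mathsf T}$ turns $L_x\xi=\eta$ into

$$Tf-e^\sigma f=w^*\eta,\qquad Tf_2+(b/\lambda)f_2=-(TP_{21})\,\eta. \tag{5}$$

In particular, when $\sigma=0$, the choice $f=1$, $f_2=0$ shows that $w$ is a nonzero solution of $L_xw=0$.

**Lemma 2.** *Let $0<\delta\le\rho\le\rho_0$.*

*(i) For real $x\in U_0$ on $G$, the operator $L_x$ is injective on continuous functions on $G$. Hence $\Phi$ is injective on the real functions on $G$ that lie in $U_0$.*

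*(ii) On the ball of radius $3r/4$ about $x^\circ$, $\ \|\psi(x)-\psi(x')\|_{\rho-\delta}\le C\delta^{-\tau}\|x-x'\|_\rho$.*

*(iii) Let $x\in U_\rho$, with $\sigma(x)$ real and $\|\psi(x)\|_\rho\le K$. If $\int w^*\eta=0$, then $L_x\xi=\eta$ has a unique solution with $\int f=0$, and*
$$\|\xi\|_{\rho-\delta}\le C_K\,\delta^{-\tau}\|\eta\|_\rho .$$
*For even $x$ and $\eta$ the condition is automatic, and $\xi=:L_x^{-1}\eta$ is the unique even solution.*

*Proof.* (i) Write a real element of the kernel in the frame $P$. Its second component vanishes by contraction. Its first component is multiplied by a negative factor under $T^p$, so it has a zero on each circle. The orbit of this zero is dense, so the first component vanishes too. The claim about $\Phi$ follows from (4).

(ii), (iii) The second equation in (5) is solved by a Neumann series. The first equation, and the equation for $\psi$, have Fourier divisors

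$$e^{2\pi i(k\omega+l/2p)}-R,\qquad (k,l)\neq(0,0),$$

with $R=e^\sigma$ or $R=1$. We have $|e^{i\vartheta}-R|\ge\sqrt R\,|e^{i\vartheta}-1|$. So the divisors are at least $c\operatorname{dist}(2pk\omega,\mathbb Z)$ for $k\ne0$, and at least $c$ for $k=0$.

The points $2pk\omega$ with $|k|\le n$ are $cn^{-\tau}$-separated. The squares of the inverse divisors over this range therefore sum to $O(n^{2\tau})$. The Cauchy–Schwarz and Parseval inequalities give the loss $C\delta^{-\tau}$, as in [15]. For (ii), note also that $\varphi$ is Lipschitz on the smaller ball by Cauchy's estimate. For even $x$ and $\eta$, the function $w^*\eta$ is odd, so $f$ is odd and $\xi$ is even. ∎

## 3. Smooth dependence of Lyapunov vectors: continuation and regular doubling

We use the following Newton scheme three times.

**Lemma 3.** *Let $x_0,A\in B_\rho$ be real and even, with $\|x_0-x^\circ\|_\rho\le r/2$ and $\|\psi(x_0)\|_\rho\le K$. If $E_0=\|A-\Phi(x_0)\|_\rho\le c_K\rho^{2\tau}$, then $\Phi(x)=A$ has a real even solution $x\in U_{\rho/2}$ with $\|x-x_0\|_{\rho/2}\le C_K\rho^{-\tau}E_0$.*

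*Proof.* Put $\delta_n=2^{-n-3}\rho$. Starting from the strip of width $\rho$, reduce the width by $2\delta_n$ at step $n$. Set

$$x_{n+1}=x_n+\xi_n,\qquad \xi_n=L_{x_n}^{-1}\big(A-\Phi(x_n)\big).$$

By (4), the new error is $-\xi_n^2$. Let $E_n$ be the norm of the $n$-th error and $q_n=\delta_n^{-2\tau}E_n$. Lemma 2 gives

$$\|\xi_n\|\le C\delta_n^{\tau}q_n,\qquad \|\psi(x_{n+1})-\psi(x_n)\|\le Cq_n,\qquad q_{n+1}\le Cq_n^2 .$$

For small $q_0$ we have $\sum q_n\le2q_0$. The iterates thus stay in the ball of radius $3r/4$, satisfy $\|\psi\|\le K+1$, and converge. ∎

**Proposition 1.** *A reversing solution $x_*\in C^s$ of (3), $s>\tau$, is analytic. The projection $S\to\mathbb R^2$ onto $(a,\varepsilon)$ is a local homeomorphism.*

*Proof.* By Jackson's theorem there are real trigonometric polynomials $x_M$ of degree $M=2^i$ with $\|x_*-x_M\|_0\le CM^{-s}$. For a polynomial of degree $O(M)$, the norms $\|\cdot\|_{1/M}$ and $\|\cdot\|_0$ are comparable. Hence $\|x_{2M}-x_M\|_{1/M}\le CM^{-s}$.

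Since $s>1$, the derivatives of $x_M$ are bounded on these strips, so $\|x_M-x^\circ\|_{1/M}\le r/4$ for large $M$. Since $s>\tau$, summing Lemma 2(ii) over dyadic $M$ gives $\|\psi(x_M)\|_{1/2M}\le K$, with $K$ independent of $M$.

Fix a large dyadic $N$, and put $L=L_{x_N}$ and $\xi=L^{-1}(A-\Phi(x_N))$. Lemma 2 gives $\|\xi\|_{1/4N}\le CN^{\tau-s}$.

On the real axis there is a better bound. With $y=x_*-x_N$ we have $L(\xi-y)=y^2$, and

$$y^2=\sum_{M\ge N}\big[(x_{2M}-x_N)^2-(x_M-x_N)^2\big].$$

The $M$-th term has degree at most $4M$ and size $O(N^{-s}M^{-s})$. Apply Lemma 2(iii) to it on the strip of width $1/2M$, sum over $M$, and use injectivity of $L$. This gives $\|\xi-y\|_0\le CN^{\tau-2s}$, and so $\|\xi\|_0\le CN^{-s}$.

Choose $\vartheta\in(0,1)$ with $s-\vartheta\tau>\tau$, and put $\rho=\vartheta/8N$. The three-lines theorem gives

$$\|\xi\|_{2\rho}\le CN^{\vartheta\tau-s}=o(\rho^\tau).$$

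Thus $x_0=x_N+\xi$ has error $\|\xi^2\|_\rho=o(\rho^{2\tau})$ and satisfies $\|\psi(x_0)\|_\rho\le K+1$. For large $N$, Lemma 3 gives an analytic solution in $U_0$. It equals $x_*$ by Lemma 2(i).

Now apply Lemma 3 with $x_0=x_*$ and nearby parameters. Together with Lemma 2(i), this gives the local homeomorphism. ∎

The Lyapunov vectors are analytic by Lemma 1, so (T1) is proved. We also note that *the period cannot drop in a reversing limit*. If $x_*$ is invariant under a shift of $j$, then a nearby solution and its shift both lie in $U_0$, and hence coincide.

Hyperbolicity fails on $Z$, and the continuation just obtained need not be analytic in the parameters. Nevertheless $Z$ is an analytic set.

**Proposition 2.** *Near $z_*\in Z$ we have $\sigma=(1+o(1))\,c(a,\varepsilon)$ on $S$, where $c$ is real-analytic and $o(1)\to0$ as $z\to z_*$.*

*Proof.* Differentiating the relation in Lemma 1 and averaging gives

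$$D\sigma(x_*)\chi=-2\int ww^*\chi. \tag{6}$$

The product $ww^*$ is a nonvanishing multiple of $P_{11}P_{12}$. If it vanished identically, one of the two Lyapunov vectors would be vertical at every point. Since $J$ maps vertical vectors to horizontal ones, the two vectors would then exchange these directions at each step. This forces $x_*\equiv0$ and $J^2=b\,\mathrm{Id}$, which contradicts $\sigma=0$.

We can therefore choose a real trigonometric polynomial $\chi$ on $G$ with $D\sigma(x_*)\chi=1$. Put $Q=L_{x_*}\chi$. As $x\to x_*$ in a fixed strip, with $\sigma(x)$ real, we have uniformly on $G$

$$L_x^{-1}Q=\chi-2L_x^{-1}\big((x-x_*)\chi\big)=\chi+o(1). \tag{7}$$

For *complex* $(a,\varepsilon)$ near $(a_*,\varepsilon_*)$ we solve

$$\Phi(m)+cQ=A,\qquad\sigma(m)=0 \tag{8}$$

for $(m,c)$, starting from $(x_*,0)$. Given $(m,c)$ with $\sigma(m)=0$ and error $E=A-\Phi(m)-cQ$, put

$$c'=\frac{D\sigma(m)L_m^{-1}E}{D\sigma(m)L_m^{-1}Q},\qquad \xi=L_m^{-1}(E-c'Q).$$

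The denominator is close to $1$ by (7). Since $D\sigma(m)\xi=0$, the implicit function theorem gives a number $c''=O(\|\xi\|_0^2)$ with $\sigma(m+\xi+c''\chi)=0$. Replace $(m,c)$ by $(m+\xi+c''\chi,\ c+c')$.

The new error is $O(\|\xi\|^2)$, so the estimates of Lemma 3 apply. The iterates are holomorphic in $(a,\varepsilon)$, real for real parameters, and converge uniformly. Hence $c(a,\varepsilon)$ is real-analytic.

For real parameters, let $x$ be the torus given by Proposition 1. By (4), $L_{(x+m)/2}(x-m)=cQ$. By (7), $x-m=c\,(\chi+o(1))$. Therefore $\sigma(x)=\sigma(x)-\sigma(m)=c\,(1+o(1))$. ∎

Next we show that a change of sign of $\sigma$ always produces a doubled torus.

**Proposition 3.** *Suppose that $\sigma$ takes both signs in every neighbourhood of $z_*\in Z$. Then, as $t\to0^+$, there are parameters $(a_t,\varepsilon_t)\to(a_*,\varepsilon_*)$ and corresponding analytic tori $x_t\to x_*$ of period $2p$, whose odd part is $t\,(w+o(1))$.*

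*Proof.* Work on $G'$, in a sufficiently narrow strip, and put $F(x)=\int w^*(x)\,Q$. The exchange $j\mapsto j+p$ preserves $\sigma$ and changes the sign of $F$. So $F$ vanishes on even functions, and $D\sigma(x_*)w=0$.

By (5), the quantity $\int w^*L_x\chi$ has the form $(1-e^{\sigma})\int f$. Its derivative at $x_*$ along $w$ is therefore zero. Since $L_x\chi=Q+2(x-x_*)\chi$, formula (6) gives $DF(x_*)w=1$.

For real parameters near $(a_*,\varepsilon_*)$, take $(m,c)$ from (8), put $w_m=w(m)$, and set

$$x_0=m+tw_m-t^2L_m^{-1}(w_m^2).$$

Then $A-\Phi(x_0)-cQ=O(t^3)$. Moreover $F(x)=t\,(1+o(1))$ for all $x$ within $O(t^2)$ of $x_0$.

Apply Newton's method to $\Phi(x)+cQ=A$ on $G'$. At each step, with error $E$, increase $c$ by $c'=\int w^*E/F(x)$ and solve $L_x\xi=E-c'Q$ by Lemma 2(iii). This costs an extra factor $1/t$, so the estimates of Lemma 3 hold with $q_n=t^{-2}\delta_n^{-2\tau}E_n$. Here $q_0=O(t)$, and the total correction is $O(t^2)$.

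We obtain a solution $x=m+tw_m+O(t^2)$ with counterterm $c_t=c+O(t^2)$, continuous in $(a,\varepsilon)$. Its period is exactly $2p$, since it is close to $x_*$ and is not even. By Proposition 2, $c$ has opposite signs at two points arbitrarily close to $(a_*,\varepsilon_*)$. For small $t$, the function $c_t$ vanishes somewhere on the segment joining them. ∎

## 4. Analysis of large forcing amplitudes

If a doubled torus has even part $m$ and odd part $d$, then $L_md=0$. So whenever doubled tori shrink onto $x$ with $d/\|d\|_0$ converging uniformly, the variational equation has a nonzero continuous solution. Threshold tori have such a solution as well. The next statement therefore proves (T2), and it rules out any regular doubling of a period-$p$ torus at large amplitude.

**Proposition 4.** *Outside a bounded set of parameters $(a,\varepsilon)$, depending only on $b,\omega,p$, no continuous solution $x$ of (3) on $G$ admits a nonzero continuous $w$ on $G'$ with $L_xw=0$.*

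*Proof.* Shifting $\theta$ by $1/2$ if necessary, assume $\varepsilon\ge0$. For $R=\max|x|$, equation (3) gives

$$R^2\le|a|+\varepsilon+2R,\qquad a-\varepsilon\ge-2R. \tag{9}$$

At a maximum of $|w|$ we have $|x|\le1$, so $a-\varepsilon\le1+2R$. Hence $|a-\varepsilon|\le C(1+\sqrt\varepsilon)$, and it suffices to exclude large $\varepsilon$.

Put $h=\varepsilon^{-1/2}$, $X=hx$ and $t=\theta-\frac12\in[-\frac12,\frac12]$. Then

$$X^2+h(TX-bT^{-1}X)=V(t):=\frac a\varepsilon-1+2\sin^2\pi t. \tag{10}$$

In particular $X^2=2\sin^2\pi t+O(h)$ and $|X|\le2$. Below, constants depend only on $b,\omega,p$, and $o(1)$ refers to $h\to0$, uniformly in all other quantities.

On the arc $|t|\ge h^{1/3}/4$ of the $j$-th circle, $X$ has a constant sign $\Sigma(j)$. We say that $j$ and $j'$ are in the same *class* if $\Sigma(j+n)=\Sigma(j'+n)$ for all $n$. A *pair* consists of points $g=(t,j)$ and $g'=(t',j')$ with $j,j'$ in the same class. Its *gap* is the distance between $t$ and $t'$. Its operator on real sequences is

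$$(H_{g,g'}\xi)_n=\big(X(T^ng)+X(T^ng')\big)\xi_n+h(\xi_{n+1}-b\xi_{n-1}).$$

The difference $\delta_n=X(T^ng')-X(T^ng)$ satisfies

$$(H_{g,g'}\delta)_n=(H_{g,g}\delta)_n+\delta_n^2=V(t'+n\omega)-V(t+n\omega). \tag{11}$$

Fix

$$\alpha=6p,\qquad \nu=\frac1{10\tau\alpha},\qquad B=\frac{3\alpha}\nu,\qquad\kappa=h^{1/4}.$$

Put $\ell_d=0$ for $d\ge h^{1/3}$, and $\ell_d=2\lceil d^{-\nu}\rceil$ otherwise. We prove the following for $d=\frac12,\frac14,\dots$

> **(A$_d$)** There is a nonempty open interval $I_d$ of length at most $d$, contained in the preceding one, such that every pair with $t\notin I_d$ and gap at most $d^{2\alpha}$ satisfies, for all $\xi$,
> $$|\xi_0|\le d^{-\alpha}\max_{|n|\le\ell_d}|(H_{g,g'}\xi)_n|+\kappa\max_{|n|\le\ell_d+1}|\xi_n| .$$

This will finish the proof. The intervals shrink to a point. For $g$ over any other angle, apply the estimate to the pair $(g,g)$ and $\xi_n=w(T^ng)$. It gives $|w|\le\kappa\max|w|$ on a dense set, so $w=0$.

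For $d\ge h^{1/3}$, take $I_d=(-d/2,d/2)$. Then $X(g)$ and $X(g')$ have the same sign and $|X(g)|\ge d$, which gives (A$_d$).

Now let $d<h^{1/3}$, and assume the statement at all larger scales. Put

$$N=\lceil d^{-\nu}\rceil,\qquad E=N^{-B}\le d^{3\alpha},\qquad\eta=d^{\alpha/2}\le h^p,\qquad \|\xi\|=\max_{|n|\le2N+1}|\xi_n|.$$

Call a pair *central* if both its angles are within $2d$ of $I_{2d}$.

*Step 1: estimates away from the centre.* Consider a central pair, with operator $H$, and let $0<|n|\le N$. Let $d_n$ be the largest dyadic number not exceeding $\gamma|n|^{-\tau}/2$. Then $d_n^{2\alpha}\ge cd^{1/5}\ge6d$, and $t+n\omega\notin I_{d_n}$ by (2). So (A$_{d_n}$) applies at the site $n$, with constant $d_n^{-\alpha}\le C|n|^{\tau\alpha}$. Its radius $\ell_{d_n}$ is either $0$ or at most $|n|/2-1$, because a nonzero radius is $O(|n|^{\tau\nu})$ and requires $|n|\ge ch^{-1/3\tau}$.

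We claim that if $0\le q\le B$ and $|(H\xi)_n|\le Y|n|^q$ for $0<|n|\le2N$, then

$$|\xi_n|\le CY|n|^{q+\tau\alpha}+2\kappa|\xi_0|+(|n|/N)^B\|\xi\|,\qquad0<|n|\le2N+1. \tag{12}$$

Denote the right side by $\Psi_n$. Suppose that $\Theta=\max_{n\neq0}|\xi_n|/\Psi_n>1$. The maximum is attained at some $|n|<N$. In the estimate at that site, the source term is at most $\Psi_n/4$ if $C$ is large. The last term is at most $\max(\kappa|\xi_0|,\ \kappa2^{3B}\Theta\Psi_n)\le\Theta\Psi_n/2$. This is a contradiction, and (12) follows.

*Step 2: reduction to the central site.* Fix $g=(t,j)$ with $t\in\bar I_{2d}$. By (12) with $q=B$, the functional $h(\xi_1-b\xi_{-1})$ is bounded by

$$Ch\Big(\max_{0<|n|\le2N}|n|^{-B}|(H_{g,g}\xi)_n|+|\xi_0|+E\|\xi\|\Big).$$

By the Hahn–Banach theorem it is a sum of three functionals, each bounded by one of these terms. Thus there are numbers $u_n$ and $\Delta=\Delta(g)$ such that, for all $\xi$,

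$$\sum_{|n|\le2N}u_n(H_{g,g}\xi)_n=\Delta\xi_0+O(E\|\xi\|),\qquad u_0=1,\qquad\sum_{n\ne0}|n|^B|u_n|\le Ch. \tag{13}$$

We fix one such choice for each $g$, and call $g$ *resonant* if $|\Delta(g)|\le\eta$.

Let $(g,g')$ be a central pair and $v=t'-t$. By (11) and (12),

$$|\delta_n|\le C|v||n|^{\tau\alpha}+2\kappa|\delta_0|+4(|n|/N)^B\qquad(n\ne0). \tag{14}$$

Multiply (11) by $u_n$ and sum. Using (13), (14) and $V''=4\pi^2+o(1)$ near $I_{2d}$, we obtain

$$\Delta\delta_0+\delta_0^2=\beta v+2\pi^2v^2+o(1)(v^2+\delta_0^2)+O(E), \tag{15}$$

where $\beta=\sum u_nV'(t+n\omega)=O(1)$.

Next let $(g',g'')$ be a central pair in the class of $g$, with shifts $v',v''$ and differences $\delta',\delta''$ relative to $g$. Then $H_{g',g''}=H_{g,g}+\operatorname{diag}(\delta'+\delta'')$. Insert this in (13), and bound the terms with $n\neq0$ by (12) and (14). The result is

$$\begin{aligned}|\Delta+\delta_0'+\delta_0''|\,|\xi_0|\le{}& C\max_{|n|\le2N}|(H_{g',g''}\xi)_n|+CE\|\xi\|\\&+Ch\big(|v'|+|v''|+|\delta_0'|+|\delta_0''|\big)|\xi_0|.\end{aligned} \tag{16}$$

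*Step 3: at most one class contains resonant points.* Let $g=(t,j)$ be resonant, and let $j'$ belong to another class. Let $m\in[1,p]$ be the least integer such that $\Sigma(j+n)\ne\Sigma(j'+n)$ for $n=m$ or $n=-m$. For $0<|n|\le2p+4$ we have

$$X_n:=X(T^ng)=\sqrt2\,\Sigma(j+n)\,|\sin\pi n\omega|+o(1).$$

Testing (13) on the unit sequences at these sites gives $2X_nu_n+hu_{n-1}-hbu_{n+1}=O(E)$. Hence $u_n=O(h^{|n|})$ for $|n|\le p+2$, and

$$u_m=\frac{(-h)^m(1+o(1))}{\prod_{n=1}^m2X_n},\qquad u_{-m}=\frac{(bh)^m(1+o(1))}{\prod_{n=1}^m2X_{-n}} .$$

Let $\delta$ be the difference between the orbits of $(t,j')$ and $(t,j)$. Formula (11) still holds, with zero right side. For $0<|n|<m$ the two orbits have the same signs, so $\delta_n=O(h^{|n|}|\delta_0|+h^{m-|n|})$. At $n=\pm m$ we have $\delta_n^2=8\iota_\pm\sin^2\pi m\omega+o(1)$, where $\iota_\pm=1$ if the signs differ there and $\iota_\pm=0$ otherwise.

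Apply (13) to $\delta$ truncated to $|n|\le m+1$. This gives

$$(1+o(1))\,\delta_0^2+\Delta\delta_0+\big(\Gamma(j,j')+o(1)\big)h^m=0,$$

$$\Gamma(j,j')=c_m\Big[\iota_+(-1)^m\prod_{n=1}^m\Sigma(j+n)+\iota_-\,b^m\prod_{n=1}^m\Sigma(j-n)\Big],$$

where $c_m>0$ depends only on $m$ and $\omega$.

Since $0<|b|<1$, the two terms in the bracket cannot cancel, so $\Gamma\ne0$. Also $\Gamma(j',j)=-\Gamma(j,j')$. The terms containing $\delta_0$ sum to at least $-\eta^2=o(h^m)$. Thus resonance of $g$ forces $\Gamma(j,j')<0$. A resonant point on the circle $j'$ would force the opposite sign, which proves the claim.

*Step 4: the new interval.* If there is a resonant point $g_*=(t_*,j_*)$, fix one. Otherwise take any $t_*\in I_{2d}$. Put

$$I_d=I_{2d}\cap(t_*-d/2,\ t_*+d/2).$$

Pairs whose first angle is outside $I_{2d}$ are covered by (A$_{2d}$). Consider a pair $(g',g'')$ with $t'\in I_{2d}\setminus I_d$ and gap at most $d^{2\alpha}$. Slide it rigidly away from $t_*$ until $t'$ reaches an endpoint of $I_{2d}$.

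At that endpoint,

$$|X(g'')-X(g')|\le Cd^{\alpha}. \tag{17}$$

Indeed, $t'+n\omega\notin I_{2d}$ for all $|n|\le cd^{-1/\tau}$. We may therefore iterate (A$_{2d}$) at least $cd^{\nu-1/\tau}$ times on the difference of the two orbits. Its source term is $O(d^{2\alpha})$ by (11), and (17) follows. There are now two cases.

(C1) *The class of the pair contains no resonant point.* Take $g=g'$ as the reference point. By (15),

$$|\Delta\delta_0+\delta_0^2|\le o(1)\,\delta_0^2+Cd^{2\alpha},\qquad|\Delta|>\eta .$$

So $|\delta_0|=\eta/4$ is impossible at any position of the slide. By (17) and continuity of $X$, we have $|\delta_0|<\eta/4$ throughout. Hence $|\Delta+\delta_0|\ge3\eta/4$.

(C2) *The class contains $g_*$.* Take $g=g_*$. Since $\Delta\delta_0+(1+o(1))\delta_0^2\ge-\eta^2$, formula (15) with $v=-\eta\operatorname{sgn}\beta$ gives $|\beta|\le C\eta$. This uses the existence of the torus on both sides of $t_*$. As $\eta\le d^3$, formula (15) now implies $|\delta_0|\ge|v|$ for every central pair $(g_*,\cdot)$ with $|v|\ge d/4$.

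Thus $|\delta_0'|\ge|v'|\ge d/2$ and $|\delta_0''|\ge|v''|\ge d/4$ during the slide, and neither difference changes sign. By (17) their signs agree. Hence $|\Delta+\delta_0'+\delta_0''|\ge\frac12(|\delta_0'|+|\delta_0''|)\ge\eta$.

In both cases the last term of (16) is absorbed by the left side, and

$$|\xi_0|\le C\eta^{-1}\Big(\max_{|n|\le2N}|(H_{g',g''}\xi)_n|+E\|\xi\|\Big).$$

For small $h$ we have $C\eta^{-1}\le d^{-\alpha}$ and $CE/\eta\le\kappa$. This is (A$_d$). ∎

## 5. Structure of the doubling lines and their termination

We first show that a bound on either Lyapunov vector controls the torus itself.

*Proof of (T3).* Take a sequence in $Z$ along which one of the vectors, $\mathbf k=(k_x,k_y)$, is bounded in $C^s$. By (T2) and (9), the parameters and $\max|x|$ are bounded. Hence the multiplier $\lambda$ of $\mathbf k$ is bounded away from $0$ and $\infty$. Pass to a subsequence along which the parameters converge and $\mathbf k$ converges uniformly. Invariance reads

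$$\lambda\,Tk_y=bk_x,\qquad\lambda\,Tk_x=-2xk_x+k_y .$$

Near a point where the limit vector is not vertical, these equations bound first $\lambda$ and then $x$ in $C^s$. Suppose the orbit of a point $g$ contains two consecutive such points. Then (3), solved forwards or backwards, bounds $x$ in $C^s$ near $g$.

Otherwise the limit vector is alternately vertical and horizontal along the orbit, because a vertical vector is always followed by a horizontal one. By density, it alternates in this way on whole circles of $G$. Then $|\lambda|$ tends alternately to $1$ and $|b|$, and the exponent of $\mathbf k$ tends to $\frac12\ln|b|$. This is impossible, since that exponent equals $0$ or $\ln|b|$.

The tori are therefore bounded in $C^s$, and a subsequence converges uniformly to a $C^s$ solution of (3). The limit vector is invariant, with the same exponent and the same sign product. If $\mathbf k=\mathbf k^2$, a Neumann series as in Lemma 1 provides the complementary leading vector. So the limit is reversing, with $\sigma=0$. It is analytic and has period $p$ by Proposition 1 and the remark after it. Hence it belongs to $Z$. ∎

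*Proof of (T4).* Consider first $S_0=S\cap\{\varepsilon=0\}$. Differentiating (3) gives $L_x\partial_\theta x=0$, so $x$ is constant on each circle by Lemma 2(i). Thus $S_0$ consists of the $p$-cycles of the unforced map whose dominant multiplier is less than $-|b|^{p/2}$.

Each component of $S_0$ projects homeomorphically onto an interval of the $a$-axis, on which $\sigma$ is analytic. The interval is bounded below by (9). At a finite end $\sigma\to\frac12\ln|b|<0$, since otherwise a limit cycle would be reversing and would extend the component.

For large $a$, every solution has $|x_j|\sim\sqrt a$. The contraction $x_j=\pm\sqrt{a-x_{j+1}+bx_{j-1}}$ gives exactly one solution for each word of signs. Its dominant multiplier is asymptotic to $\prod(-2x_j)$, so $\sigma\to+\infty$. The solution is reversing exactly when the word has an odd number of plus signs.

There are $2^{p-1}$ such words. Each is an odd-fold repetition of a primitive word with the same property. By Möbius inversion, they give exactly $N_p$ cycles of period $p$. Hence $S_0$ has exactly $N_p$ unbounded components.

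The set $Z_0=Z\cap S_0$ is discrete. It is also compact by (T3), because the Lyapunov vectors of its tori are constant on each circle. So it is finite. Give each of its points the index $+1$, $-1$ or $0$, according as $\sigma$ passes from negative to positive, from positive to negative, or keeps its sign when $a$ increases. The indices sum to $0$ on a bounded component of $S_0$ and to $1$ on an unbounded one. Their total is $N_p$.

By Proposition 2, $Z$ is locally the zero set of an analytic function of $(a,\varepsilon)$. The points near which this function vanishes identically form an open and closed subset of $Z$ disjoint from $Z_0$. We discard them. Near any other point, the zero set is that point together with finitely many analytic half-branches, by Puiseux's theorem. So the remaining part of $Z\cap\{\varepsilon\ge0\}$ is a locally finite graph with compact edges, and we include $Z_0$ among its vertices.

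Keep only the edges across which $\sigma$ changes sign. Orient each so that $\sigma>0$ on its right in the $(a,\varepsilon)$-plane. Going round a small circle shows that at a vertex with $\varepsilon>0$, incoming and outgoing edges are equal in number. Going along a small half-circle shows that at a point of $Z_0$, the number of outgoing edges minus the number of incoming ones equals the index.

From each point of index $+1$ in turn, walk along unused edges. A walk can stop only at a point of index $-1$, and each such point stops at most one walk. Hence at least $N_p$ walks are infinite. They share no edges, and each eventually leaves every compact subset of $Z$.

By (T3), the $C^s$ norms of both Lyapunov vectors tend to infinity along each of these walks. Proposition 3 applies at every point of them, because $\sigma$ changes sign across each edge. ∎

For $p=1$ and $p=2$, the set $Z_0$ is a single point, with

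$$a=\tfrac34(1-b)^2\qquad\text{and}\qquad a=(1-b)^2+\tfrac14(1+b)^2,$$

respectively. For $b=0.5$ and the golden mean, these are the starting points of the lines $D_1$ and $D_2$ of [6].

By (T2), the parameters along each line accumulate on a nonempty compact connected *terminal set*. One of two things happens as it is approached.

(C1) The $C^s$ norm of the torus also tends to infinity.

(C2) A subsequence of the tori converges to a $C^s$ torus. Its leading exponent is nonnegative, by upper semicontinuity, so its two exponents are distinct. Its Lyapunov directions cannot be continuous. If they were, the splitting would be dominated and would persist under perturbation, and the limit would belong to $Z$. In this case we obtain a smooth torus with discontinuous Lyapunov vectors, the kind of object described in [6].

## 6. Conclusion

We have proved that, for every dissipative Hénon map and every Diophantine frequency, there are torus-doubling lines of every period that terminate at finite forcing amplitude through a loss of smoothness of the Lyapunov vectors. The mechanism is also the only one available. By (T3), a family of threshold tori cannot leave every compact subset of $Z$ while either Lyapunov vector stays bounded in $C^s$. This establishes the mechanism proposed in [6] and extends it from two computed lines to all periods and all $0<|b|<1$. Proposition 4 uses no assumption on the sign of the multiplier, so it also excludes, at large amplitude, saddle-node tori of a given period that carry a continuous neutral solution.

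Three finer statements are not proved here. We do not show that the terminal set is a single point. We do not show that the angle between the Lyapunov vectors tends to zero there, as the computations in [6] suggest. Finally, our amplitude bound depends on $p$, so it does not by itself limit the number of doublings at a fixed small amplitude.
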